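\documentclass{amsart}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Qb{{\bar{\mathbb Q}}}
\def\End{\mathrm{End}}
\def\Hdg{\mathrm{Hdg}}
\def\Sp{\mathrm{Sp}}
\def\GSp{\mathrm{GSp}}
\def\GL{\mathrm{GL}}
\def\LG{\mathrm{LG}}
\def\Sym{\mathrm{Sym}}
\def\Fil{\mathrm{Fil}}
\def\Prym{\mathrm{Prym}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Dessins d'enfants and jacobians]
{Dessins d'enfants and jacobians without complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Notations and Statements}

Zarhin found a way to write down curves whose jacobians have only trivial endomorphisms. If $f$ is a polynomial of degree $n\ge 5$ in characteristic zero with Galois group $\mathbf S_n$ or $\mathbf A_n$, then the jacobian of $y^2=f(x)$ has endomorphism ring $\Z$ \cite{Z1}. Replacing the roots of $f$ by a Galois orbit of seven points in the plane, he obtained non-hyperelliptic examples of genus $3$ \cite{Z2}. In both constructions the topology is fixed and the branch locus is arithmetically general. The specialization theorems of Serre, Noot and Masser \cite{Serre,Noot,Masser} likewise select a general parameter in an algebraic family.

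There is another way to specify a curve over $\Qb$, available in every genus: one draws a graph on a surface and takes the corresponding Belyi curve. Here the branch locus is always $\{0,1,\infty\}$, there is no parameter to specialize, and little is known about the Galois action. The endomorphisms of these jacobians have been studied mainly for very symmetric graphs, where complex multiplication does occur \cite{Wolfart}.

We prove that, for every genus and every number of faces, almost all such graphs without leaves give jacobians with endomorphism ring $\Z$, and even with the largest possible Hodge group. In genus at least $3$ almost all of these jacobians are not isogenous to hyperelliptic ones. We prove similar results for the covers of a fixed elliptic curve with fixed branch points.

All number fields are subfields of $\C$. We write $\End(A)$ for the ring of all endomorphisms of a complex abelian variety $A$, and $\Hdg(A)$ for its Hodge group. We call $A$ {\sl Hodge generic} if $\Hdg(A)$ is the full symplectic group of a polarization on $H_1(A,\Q)$. This implies $\End(A)=\Z$. If $A$ is defined over $\Qb$, then $h(A)$ is its stable Faltings height.

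Fix integers $g\ge1$ and $b\ge1$, and put
$$d=6g-6+3b.$$
A {\sl dessin of type $(g,b)$} is a connected graph without vertices of valency $1$, embedded in a closed oriented surface of genus $g$ so that its complement consists of $b$ discs. Dessins are taken up to orientation-preserving homeomorphism. A dessin $D$ with $n$ edges determines a genus $g$ curve $X(D)$ over $\Qb$ and a map $\beta:X(D)\to\P^1$ of degree $2n$. This map is unramified outside $\{0,1,\infty\}$, all its ramification indices over $1$ equal $2$, and $D=\beta^{-1}([0,1])$. We write $J(D)$ for the jacobian of $X(D)$. These curves are the ``lattice points'' of the moduli space counted by Norbury \cite{Norbury}. For each fixed $b$ they are dense in the moduli space of complex curves of genus $g$ (see \cite{MP}).

A property holds for {\sl almost all} dessins of type $(g,b)$ if, among those with at most $N$ edges, the proportion having it tends to $1$ as $N\to\infty$.

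Erasing the vertices of valency $2$ turns $D$ into a graph $\Gamma$ with all valencies at least $3$, together with a vector $x$ of positive integer edge lengths. We write $D=(\Gamma,x)$. There are finitely many $\Gamma$. By Euler's formula each has at most $d$ edges, with equality exactly for the trivalent ones. Thus the number of dessins with at most $N$ edges has order $N^d$, and almost all of them have trivalent $\Gamma$.

Let $\Gamma$ be trivalent and let $x\in\R_{>0}^d$ be arbitrary. Give the edges the lengths $x_i$ and glue a half-infinite flat cylinder along the boundary of each face. After adding $b$ points we get a compact Riemann surface $X(\Gamma,x)$ with a quadratic differential $q_x$. It has simple zeros at the vertices and double poles at the added points. For integral $x$ one has \cite{MP}
$$X(\Gamma,x)=X(D),\qquad q_x=\frac{(d\beta)^2}{4\pi^2\beta(1-\beta)} .$$
Let $\tau(x)$ be the period matrix of $X(\Gamma,x)$ in a fixed symplectic basis of homology.

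\begin{lem}\label{periods}
The functions $\tau_{ij}(x)$, $1\le i\le j\le g$, are real analytic on $\R_{>0}^d$ and algebraically independent over $\C(x_1,\dots,x_d)$.
\end{lem}

Endomorphisms are controlled by the estimates of Masser and W\"ustholz. For the remaining Hodge classes we use the following assertion.

\begin{lem}\label{tensor}
Let $A$ be an $m$-dimensional abelian variety over a number field $K$ with $\End(A)=\Z$. Let $e$ be the projector of $\End(H_1(A,\Q))$ onto the Lie algebra of $\Hdg(A)$ that is orthogonal for the trace form. Then $\Delta e$ preserves $\End(H_1(A,\Z))$ for some positive integer
$$\Delta\le c\cdot\max([K:\Q],h(A))^{\kappa},$$
where $c$ and $\kappa$ depend only on $m$.
\end{lem}

Our main result is as follows.

\begin{thm}\label{main}
Let $g\ge 1$ and $b\ge1$. For almost all dessins $D$ of type $(g,b)$ the jacobian $J(D)$ is Hodge generic. In particular, $\End(J(D))=\Z$.

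More precisely, fix a trivalent $\Gamma$ and numbers $C>1$, $\eps>0$. Among the $x\in\Z_{>0}^d$ with $\sum x_i\le N$ and $\max x_i\le C\min x_i$, only $O(N^{d-1+\eps})$ give a jacobian that is not Hodge generic.
\end{thm}

Serre's open image theorem \cite[no.~137]{Serre} now gives the following statement.

\begin{cor}
Suppose that $g$ is odd or equals $2$ or $6$. For almost all dessins $D$ of type $(g,b)$, the Galois action on the torsion of $J(D)$, over any number field of definition, has open image in $\GSp_{2g}(\hat\Z)$.
\end{cor}

One may ask whether the choice of branch points matters. For covers of elliptic curves, where the genus can again stay fixed while the degree grows, we show that it does not. Let $E$ be an elliptic curve over $\Qb$ and let $z_1,\dots,z_k\in E(\Qb)$ be points, not necessarily distinct. Let $\mu_1,\dots,\mu_k$ be positive integers with sum $2g-2>0$. A {\sl cover of type $(z,\mu)$} is a connected cover $f:X\to E$ with distinct points $p_1,\dots,p_k\in X$ such that $f(p_i)=z_i$ and the ramification divisor is $\sum\mu_ip_i$. Its Prym variety $\Prym(f)$ is the identity component of the kernel of the norm map from the jacobian of $X$ to $E$. It has dimension $g-1$. We define ``almost all'' by ordering the covers by degree.

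\begin{thm}\label{covers}
For every $E$, $z$ and $\mu$ as above, almost all covers $f$ of type $(z,\mu)$ have Hodge generic Prym variety. In particular, $\End(\Prym(f))=\Z$.
\end{thm}

If $E=\C/\Z[i]$ and all $z_i=0$, these covers are the square-tiled surfaces. They are given by transitive pairs of permutations whose commutator has non-trivial cycles of lengths $\mu_i+1$.

\begin{thm}\label{isog}
\begin{itemize}
\item[(a)] Let $g\ge2$, and let $V$ be a subvariety of dimension less than $3g-3$, defined over $\Qb$, in the moduli space $\mathcal A_g$ of principally polarized abelian varieties. For almost all dessins $D$ of type $(g,b)$, the jacobian $J(D)$ is isogenous to no member of $V$. In particular, for $g\ge3$ it is not isogenous to a hyperelliptic jacobian.
\item[(b)] Let $g\ge5$ and $\mu=(1,\dots,1)$. For almost all covers $f$ of type $(z,\mu)$, the variety $\Prym(f)$ is not isogenous to any jacobian.
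\end{itemize}
\end{thm}

The closest earlier results concern monodromy. For example, the work of Eskin, Filip and Wright \cite{EFW} shows that the Teichm\"uller curve of a typical square-tiled surface has large monodromy. That describes $\Prym(f)$ when the combinatorics of $f$ is fixed and $E$ is general. It gives no information about a prescribed $E$.

Our proofs count lattice points in period coordinates. The combination of o-minimal counting with isogeny estimates follows Masser and Zannier \cite{MZ}, who applied it to points of bounded degree in algebraic families. The analogy between square-tiled surfaces and special points is developed by Klingler and Lerer \cite{KL}. The proof of Lemma \ref{tensor} uses ideas from \cite{MW2,Larsen,Wint}.

The theorems have two limitations. They do not certify any individual dessin, as Zarhin's criteria do for an individual polynomial. They also say nothing about dessins whose genus, number of faces or number of leaves grows with $N$.

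\section{Proofs}

We use the following known results. The word {\sl definable} refers to the o-minimal structure $\R_{\mathrm{an},\exp}$, and a {\sl Nash} map is an analytic semialgebraic map.

\begin{itemize}
\item[(A)] If a curve of genus $g\ge1$ has a Belyi map of degree $n$, then its jacobian has Faltings height $O(gn^5)$ \cite[Th.~1.1.1]{Ja}.
\item[(B)] If $m$-dimensional abelian varieties $A$ and $B$ are isogenous over a number field $K$, then there are isogenies in both directions of degree at most $c\cdot\max([K:\Q],h(A))^\kappa$, with $c$ and $\kappa$ depending only on $m$ \cite[Th.~1.4]{GR}.
\item[(C)] If $A$ is principally polarized and defined over $K$, then the discriminant of $\End(A)$ for the Rosati trace form has a bound of the same shape \cite{MW,GR}. By Minkowski's second theorem, $\End(A)\otimes\Q$ is spanned by endomorphisms whose Rosati norms have such a bound.
\item[(D)] A {\sl block} is a connected definable open subset of a semialgebraic $C^1$-submanifold of $\R^n$. Let $Z\subset\R^n$ be definable and let $\eps>0$. The integer points of $Z$ of norm at most $T$ lie in $O(T^\eps)$ blocks contained in $Z$, taken from finitely many definable families independent of $T$. This holds uniformly when $Z$ varies in a definable family \cite[Th.~3.6]{Pila}.
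\end{itemize}

Adding a level $3$ structure shows that a principally polarized abelian variety has a model over an extension of its field of moduli whose degree is bounded in terms of the dimension. Homomorphisms between abelian varieties, and hence abelian subvarieties, are defined over the field of the $3$-torsion points \cite{Silverberg}. We use these facts without further comment.

\begin{proof}[Proof of Lemma \ref{periods}]
Let $\mathcal Q$ be the moduli space of genus $g$ curves $X$ with $b$ marked points and a quadratic differential $q$ that has double poles at these points, no other poles, and simple zeros. It is a Zariski open subset of a vector bundle over $\mathcal M_{g,b}$, so it is irreducible of dimension $d$. We add a level structure, so that $\mathcal Q$ is a connected manifold.

Let $\hat X$ be the double cover of $X$ on which $\sqrt q$ is defined, with the points above the poles removed. Let $H^-$ be the anti-invariant part of $H_1(\hat X,\Q)$. The periods of $\sqrt q$ on a basis of $H^-$ are holomorphic local coordinates on $\mathcal Q$ \cite[Th.~4.12]{BS}.

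For $X=X(\Gamma,x)$ the surface $\hat X$ retracts onto the preimage of $\Gamma$. In this preimage each edge has two lifts and each vertex has one. The differences of the two lifts of the edges therefore form a basis of $H^-$. With suitable signs their periods are $2x_i$. Let $u\in\C^d$ be the vector of half-periods in this basis. The edges of $\Gamma$ are saddle connections, so they persist under small deformations of $(X,q)$, and they stay horizontal if $u$ is real. Hence the nearby point of $\mathcal Q$ with real coordinates $u$ is $(X(\Gamma,u),q_u)$. This proves that $\tau(x)$ is locally the restriction of a holomorphic function of $u$.

Let $\LG$ be the Lagrangian Grassmannian of $H^1(X,\C)=\C^{2g}$, and let $\Phi=H^{1,0}(X)\in\LG$. The entries of $\tau$ are affine coordinates of $\Phi$. The pair $(u,\Phi)$ continues to a holomorphic map from the universal cover of $\mathcal Q$ to $\C^d\times\LG$, equivariant for the monodromy. Let $G\subset\GL_d(\C)\times\Sp_{2g}(\C)$ be the Zariski closure of the monodromy group. We claim that
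\begin{equation}\label{product}
G\supset\{1\}\times\Sp_{2g}(\C).
\end{equation}
The monodromy on $H^1(X,\Z)$ has finite index in $\Sp_{2g}(\Z)$, so $G$ maps onto $\Sp_{2g}(\C)$. Therefore $G\cap(\{1\}\times\Sp_{2g}(\C))$ is normal in $\Sp_{2g}(\C)$. It suffices to find an element of infinite order in this intersection.

Let $X_0$ be an irreducible curve of arithmetic genus $g$ with one node, and let $\Sigma$ be the sum of $b$ distinct smooth points. Let $Y$ be its normalization and $n_1,n_2$ the points above the node. The divisor $2K_Y+2\Sigma+n_1+n_2$ has degree $4g-6+2b\ge 2(g-1)$, so it has no base points. A general section $q_0$ has double poles on $\Sigma$, simple poles at $n_1,n_2$, and simple zeros. We regard it as a section of $\omega_{X_0}^2(2\Sigma)$ that vanishes at the node.

Take a smoothing $X_t$ with local equation $vw=t$. Since $H^1(\omega_{X_0}^2(2\Sigma))=0$, the section $q_0$ extends to a family $q_t$. Near the node
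$$q_t=(\alpha v+\alpha' w+\text{higher order terms})\,(dv/v)^2,\qquad \alpha\alpha'\ne0 .$$
For small $t\neq0$ we have $(X_t,q_t)\in\mathcal Q$. Exactly two zeros of $q_t$ approach the node, and they satisfy $v\sim\pm\sqrt{-\alpha' t/\alpha}$.

Put $t=s^2$ and mark all zeros and poles. The stable limit consists of $Y$ and a rational bridge that carries these two zeros. So the monodromy around $s=0$ is the product of the Dehn twists about the two boundary circles of an annulus containing the two zeros. Both circles are non-separating and they are homologous in $X_t$. Hence the monodromy on $H^1(X_t)$ has infinite order.

Along each of the two circles $\sqrt{q_t}$ changes sign, because $q_0$ has simple poles at $n_1$ and $n_2$. The preimage of each circle in $\hat X_t$ is thus connected, and its homology class is invariant under the involution. A power of the monodromy acts on $\hat X_t$ as a product of twists about these preimages. Invariant and anti-invariant classes have intersection number zero, so this power acts trivially on $H^-$. This proves \eqref{product}.

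Suppose that an algebraic equation holds for $(x,\Phi(x))$ on a non-empty open subset of $\R^d_{>0}$. By analytic continuation it holds on the image of the universal cover. The Zariski closure of that image is $G$-invariant and dominates $\C^d$. By \eqref{product} it is all of $\C^d\times\LG$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tensor}]
Put $H=H_1(A,\Z)$, $\hat H=H\otimes\hat\Z$ and $M=\Hdg(A)$. Since $\End(A)=\Z$, the connected reductive subgroup $M$ of the symplectic group acts absolutely irreducibly, and so it is semisimple. Its real Lie algebra is stable under taking adjoints for the Hodge metric of a polarization. Hence the trace form is non-degenerate on this Lie algebra, and $e$ is also the orthogonal projector for the Hodge metric.

We may assume that the $3$-torsion of $A$ is $K$-rational. By \cite{Deligne}, the Galois group acts through a finite quotient on the lattice of Hodge classes in $\End(H)^{\otimes r}$, compatibly with its action on $\hat H$. This action is trivial modulo $3$, so it is trivial. Thus for each prime $\ell$ the image $\Gamma_\ell$ of the Galois group lies in the Mumford--Tate group $\mathbb G_m\cdot M$.

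Step 1. Let $R\subset\End(\hat H)$ be the closed subring generated by the Galois image. We show that $\delta\,\End(\hat H)\subset R$ for a positive integer $\delta$ with a bound of the required shape.

Under left multiplication by the Galois group, $\End(\hat H)$ is the Tate module of $A^{2m}$. For $n\ge1$ the open submodule $R_n=R+n!\,\End(\hat H)$ is the Tate module of an abelian variety $B$ with a $K$-isogeny $B\to A^{2m}$. By (B) there is an isogeny $A^{2m}\to B$ whose degree $\delta_n$ has a bound of the required shape, independent of $n$.

The composite isogeny lies in $\End(A^{2m})$, the ring of integer matrices of size $2m$. It acts on $\End(\hat H)$ by right multiplication. Its image is therefore a left ideal of $\End(\hat H)$, contained in $R_n$ with index $\delta_n$. Since $1\in R_n$, this ideal contains $\delta_n$. Hence $\delta_n\End(\hat H)\subset R_n$. Some value $\delta$ occurs for infinitely many $n$, and $\bigcap R_n=R$.

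Step 2. Over an algebraically closed field of characteristic zero, $\GL_{2m}$ has finitely many conjugacy classes of irreducible connected semisimple subgroups. Each comes from a Chevalley group over $\Z$ acting on $\Z^{2m}$. Let $c_0$ be a common denominator of the projectors onto the Lie algebras of these finitely many models.

The image of $\Gamma_\ell$ in the adjoint group of $M$ is compact. After a finite extension of $\Q_\ell$ it lies in a hyperspecial subgroup \cite[Lemma~2.4]{Larsen}. We may therefore identify $(M,H\otimes\Qb_\ell)$ with one of the models so that each element of $\Gamma_\ell$ is a scalar multiple of an integral point of the model. The scalar is a unit, because the determinant is. So $\Gamma_\ell$ preserves the model lattice $L=\bar\Z_\ell^{2m}$.

Put $\mathcal O=\End(H)\otimes\bar\Z_\ell$ and $\mathcal O'=\End(L)$. Step 1 gives $\delta\mathcal O\subset\mathcal O'$. Both lattices are self-dual for the trace form, so $\delta\mathcal O'\subset\mathcal O$. Therefore
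$$c_0\delta^2e(\mathcal O)\subset c_0\delta\, e(\mathcal O')\subset\delta\mathcal O'\subset\mathcal O .$$
This holds for every $\ell$, and we take $\Delta=c_0\delta^2$.
\end{proof}

In the next two assertions $d$ is any positive integer and $\Lambda$ is a translate of a lattice in $\R^d$.

\begin{lem}\label{count}
Let $Z\subset\R^d\times\R^r$ be definable. Suppose that $Z$ contains no graph of a Nash map defined on a non-empty open subset of $\R^d$. Fix $\kappa\ge1$ and $\eps>0$. Then there are only $O(T^{d-1+\eps})$ points $x\in\Lambda$ with $|x|\le T$ such that $(x,F)\in Z$ for some $F\in\Z^r$ with $|F|\le T^\kappa$.
\end{lem}

\begin{proof}
After an affine change of coordinates we may assume that $\Lambda=\Z^d$. By (D) the pairs $(x,F)$ lie in $O(T^\eps)$ blocks contained in $Z$.

A block is a countable union of semialgebraic sets. If its projection to $\R^d$ had interior points, the same would be true for one of these sets. By semialgebraic choice that set would contain a Nash graph, contrary to the assumption. So the projections of the blocks have dimension less than $d$.

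By cell decomposition in definable families, each projection is a union of boundedly many cells, and each cell projects injectively to a coordinate hyperplane. Thus each projection contains $O(T^{d-1})$ integer points of norm $O(T)$.
\end{proof}

Let $\Omega\subset\R^d\setminus\{0\}$ be a connected open cone. Let $H$ be a unimodular symplectic lattice of rank $2g$. Suppose that $H_\R$ carries complex structures $I_x$, $x\in\Omega$, that make $J_x=H_\R/H$ a principally polarized abelian variety. We assume that $I_x$ is real analytic in $x$ and that $I_{\lambda x}=I_x$ for $\lambda>0$.

Let $P_x\subset H_\R$ be $I_x$-stable subspaces of real dimension $2m>0$. We assume that the projector $\rho_x$ onto $P_x$ along its symplectic complement is a rational function of $x$, regular on $\Omega$. It is also the orthogonal projector for the Hodge metric. Choose a symplectic basis of $P_x$ over the field $\R(x)$, and let $\tau(x)$ be the $m\times m$ period matrix of $(P_x,I_x)$ in this basis. Finally, let $\Omega_0\subset\Omega$ be the cone over a closed ball.

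\begin{prop}\label{criterion}
Assume the following.
\begin{itemize}
\item[(i)] The entries $\tau_{ij}(x)$, $i\le j$, are algebraically independent over $\C(x)$.
\item[(ii)] For $x\in\Lambda\cap\Omega_0$ one has $P_x=H_1(A_x,\R)$ for an abelian subvariety $A_x\subset J_x$, and $J_x$ is defined over a number field. The degree of this field, the heights $h(J_x)$ and $h(A_x)$, and the denominator $\nu_x$ of $\rho_x$ are bounded above by a polynomial in $|x|$.
\end{itemize}
Then $A_x$ is Hodge generic for all but $O(T^{d-1+\eps})$ of the points $x\in\Lambda\cap\Omega_0$ with $|x|\le T$.
\end{prop}

\begin{proof}
By compactness, $I_x$ is definable on $\Omega_0$, and the Hodge metrics on $H_\R$ for $x\in\Omega_0$ are uniformly equivalent to a fixed Euclidean metric.

For a space $P$ put $W_1(P)=\End(P)$ and $W_2(P)=\End(\End(P))$. The inclusion of $P_x$ and the projector $\rho_x$ make $W_j(P_x)$ a direct summand of $W_j(H_\R)$. For $F\in W_j(H_\R)$ let $F_x$ be its component in $W_j(P_x)$. Let $Z_j$ be the set of $(x,F)\in\Omega_0\times W_j(H_\R)$ such that $F_x$ has Hodge type $(0,0)$ and is not invariant under $\Sp(P_x)$. These two sets are definable.

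Step 1. Let $x\in\Lambda\cap\Omega_0$ and suppose that $A_x$ is not Hodge generic. We find an integral $F$, of norm polynomial in $|x|$, with $(x,F)$ in $Z_1$ or $Z_2$.

Suppose that $\End(A_x)\neq\Z$. We have $\End(A_x)\otimes\Q=\rho_x(\End(J_x)\otimes\Q)\rho_x$. So one of the endomorphisms $F$ of $J_x$ provided by (C) has non-scalar $F_x$. Its Rosati norm is its Hodge norm, and $(x,F)\in Z_1$.

Suppose that $\End(A_x)=\Z$. The Lie algebra of $\Hdg(A_x)$ is a non-zero proper subspace of the simple Lie algebra of $\Sp(P_x)$. So the projector $e$ of Lemma \ref{tensor} is a Hodge class that is not $\Sp(P_x)$-invariant. Viewed in $W_2(H_\R)$, the tensor $F=\nu_x^2\Delta e$ is integral. Its operator norm for the Hodge metric is $\nu_x^2\Delta$, and $(x,F)\in Z_2$.

Step 2. We show that $Z_j$ contains no Nash graph. Suppose that it contains the graph of $F(x)$ over a connected open set. We shrink this set so that the chosen basis of $P_x$ is regular on it. In this basis $F(x)_x$ is a vector $\phi(x)\in W_j(\C^{2m})$ whose coordinates are algebraic over $\C(x)$.

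A symmetric complex matrix $\tau$ defines a Lagrangian subspace of $\C^{2m}$, and hence a filtration $\Fil_\tau$ on $W_j(\C^{2m})$. This filtration is obtained from the one for $\tau=0$ by a unipotent matrix that is polynomial in $\tau$. The condition $\phi\in\Fil^0_\tau$ is therefore a system of equations that are linear in $\phi$ and polynomial in $\tau$.

We have $\phi(x)\in\Fil^0_{\tau(x)}$. By (i), $\phi(x)\in\Fil^0_\tau$ for every $\tau$. By density, $\phi(x)$ lies in $\Fil^0$ for every Lagrangian subspace. The intersection of all these spaces $\Fil^0$ is a representation of $\Sp_{2m}$ on which the Hodge cocharacter has weights of one sign only. Such a representation is trivial. So $\phi(x)$ is invariant, contrary to the definition of $Z_j$.

It remains to apply Lemma \ref{count} to $Z_1$ and $Z_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a trivalent $\Gamma$. Take $\Omega=\R^d_{>0}$, $\Lambda=\Z^d$ and $P_x=H_\R$, and let $J_x$ be the jacobian of $X(\Gamma,x)$. Rescaling $x$ does not change the Riemann surface. Condition (i) is Lemma \ref{periods}.

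Let $x$ be integral and put $n=\sum x_i$. Galois conjugation preserves the degree and the ramification indices of a Belyi map. So the conjugates of $(\Gamma,x)$ are dessins of type $(g,b)$ with $n$ edges, and there are $O(n^d)$ of these. Thus $J_x$ is defined over a field of degree $O(n^d)$. By (A), $h(J_x)=O(n^5)$. This gives (ii).

The cone $\max x_i\le C\min x_i$ is covered by finitely many cones over closed balls in $\Omega$. Proposition \ref{criterion} now gives the second assertion. The points outside this cone have upper density tending to $0$ as $C\to\infty$. Since there are finitely many $\Gamma$, the first assertion follows.
\end{proof}

\section{Another construction}

In this section we apply Proposition \ref{criterion} to covers of an elliptic curve.

\begin{proof}[Proof of Theorem \ref{covers}]
Write $E=\C/L$. Let $\mathcal H$ be the stratum of pairs $(X,\omega)$, where $\omega$ is a holomorphic $1$-form with labelled zeros $\Sigma=\{p_1,\dots,p_k\}$ of orders $\mu_i$. It is an orbifold of dimension $n=2g+k-1$, with local coordinates
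$$u=[\omega]\in H^1(X,\Sigma;\C)=\C^n .$$
We write $\omega(u)$ for the image of $u$ in $H^1(X,\C)$.

The map $f\mapsto(X,f^*dz)$ identifies the covers of type $(z,\mu)$ with the points of $\mathcal H$ whose absolute periods lie in $L$ and whose periods from $p_i$ to $p_j$ lie in $z_j-z_i+L$. In each chart these points form a translate $\Lambda$ of the lattice $H^1(X,\Sigma;L)$. The degree of $f$ is the area of $(X,\omega)$ divided by the area of $E$.

Step 1. We reduce to a cone over a closed ball. Count covers with weight $1/\#\mathrm{Aut}$. An automorphism fixes $p_1$ and $\omega$, so the weights lie between $1/(2g-1)$ and $1$ and do not affect the assertion.

If the $z_i$ are distinct, the number of covers of degree at most $N$ does not depend on $E$ or $z$. By \cite[Prop.~1.6]{EO} it is asymptotic to $vN^n$, where $v$ is the finite Masur--Veech volume of $\mathcal H$. If some $z_i$ coincide, we can move them slightly apart by changing the relative periods. For fixed $N$, distinct covers remain distinct. So for every $z$ the count is at most $(v+o(1))N^n$.

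The covers in the cone over a compact Jordan measurable subset of the unit area locus are counted asymptotically by the volume of that cone. Such volumes come arbitrarily close to $v$. It therefore suffices to show that each cone $\Omega_0$ over a small closed ball in a chart contains $o(N^n)$ exceptional covers of degree at most $N$.

On $\Omega_0$ the degree is comparable to $|u|^2$. We apply Proposition \ref{criterion} with $x=(\mathrm{Re}\,u,\mathrm{Im}\,u)$, $d=2n$ and $T$ of order $\sqrt N$. It will give the bound $O(N^{n-1/2+\eps})$.

Identify $H=H_1(X,\Z)$ with $H^1(X,\Z)$, and let $J_x$ be the jacobian of $X$. Let $P_x$ be the symplectic complement of the plane spanned by $\mathrm{Re}\,\omega$ and $\mathrm{Im}\,\omega$. It is stable under the complex structure, and its projector is rational in $x$.

Step 2. We check (ii). For $x\in\Lambda$ we have $A_x=\Prym(f)$ and $\rho_x=1-f^*f_*/\deg f$. The conjugates of $f$ over a field of definition of $E$ and the $z_i$ have the same type and degree. By Step 1 there are $O((\deg f)^n)$ of them.

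Fix a Belyi map on $E$ that sends all $z_i$ into $\{0,1,\infty\}$. Its composite with $f$ is a Belyi map, so (A) bounds $h(J_x)$. The isogeny $E\times A_x\to J_x$ has degree at most $(\deg f)^2$. Hence
$$h(A_x)\le h(J_x)-h(E)+\log\deg f .$$

Step 3. We check (i). Let $G$ be the Zariski closure of the monodromy group of the relevant component of $\mathcal H$, acting on $H^1(X,\Sigma;\C)$. It acts trivially on the kernel $R$ of the map to $H^1(X,\C)$, because the zeros are labelled. It maps onto $\Sp_{2g}(\C)$ by \cite{AMY,Gu}, and the kernel of this map is unipotent. A Levi subgroup is therefore a copy of $\Sp_{2g}(\C)$, and under its action
\begin{equation}\label{levi}
\C^n=R\oplus H^1(X,\C),\qquad R\ \text{trivial}.
\end{equation}
The stabilizer of $u$ in this subgroup is the stabilizer of $\omega(u)$. It acts transitively on the Lagrangian subspaces containing $\omega(u)$.

Put $\Phi(u)=H^{1,0}(X)$. As in the proof of Lemma \ref{periods}, the Zariski closure of the graph of $\Phi$ over any non-empty open set is $G$-invariant. So this graph is dense in the variety of pairs $(u,\Phi)$ with $0\neq\omega(u)\in\Phi$.

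An algebraic equation satisfied by all triples $(u,\bar u,\Phi(u))$ is satisfied by $(u,w,\Phi(u))$ for every $w\in\C^n$. Hence these triples are Zariski dense in the variety of $(u,w,\Phi)$ with $0\ne\omega(u)\in\Phi$. The complexification of the family $P_x$ is
$$P(u,w)=\{\omega(u),\omega(w)\}^\perp .$$
For general $(u,w)$, the map $\Phi\mapsto\Phi\cap P(u,w)$ is a bijection from the Lagrangian subspaces containing $\omega(u)$ to the Lagrangian subspaces of $P(u,w)$. For $w=\bar u$ it sends $\Phi(u)$ to the subspace with coordinates $\tau(x)$. This proves (i).
\end{proof}

\section{Isogenies}

\begin{proof}[Proof of Theorem \ref{isog}]
We treat both parts together, in the notation of Proposition \ref{criterion}. In (a) we have $m=g$, and we replace $V$ by its closure. In (b) we have $m=g-1$, and we let $V\subset\mathcal A_m$ be the closure of the locus of jacobians, which has dimension $3g-6$. In both cases $V\ne\mathcal A_m$. By the previous proofs, it suffices to consider points $x\in\Lambda\cap\Omega_0$ with $A_x$ Hodge generic.

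Let $\pi$ be the uniformization of $\mathcal A_m$ by the Siegel half-space, and let $\mathcal F$ be the Siegel fundamental domain. The restriction of $\pi$ to $\mathcal F$ is definable \cite{PS}. Let $F:\R^{2m}\to P_x$ be a symplectic similitude with positive multiplier, viewed as a $2g\times2m$ matrix. Let $\tau_F(x)$ be the period matrix of the complex structure $F^{-1}I_xF$. The set
$$Z=\{(x,F)\mid x\in\Omega_0,\ \tau_F(x)\in\mathcal F\cap\pi^{-1}(V)\}$$
is definable.

Step 1. Suppose that $B\in V$ admits an isogeny $B\to A_x$ of degree $\delta$. Let $F$ be its matrix in a basis of $H_1(B,\Z)$ whose period matrix lies in $\mathcal F$. Since $\End(A_x)=\Z$, the isogeny respects polarizations up to a positive scalar. So $(x,F)\in Z$.

The lattice $F(\Z^{2m})$ contains $\delta\nu_x\rho_x(H)$. It therefore contains $2m$ independent vectors of length $O(\delta\nu_x)$. For a period matrix in $\mathcal F$, the Gram matrix of the corresponding basis is comparable, as a quadratic form, to its diagonal. Each basis vector occurs with a non-zero coefficient in one of our $2m$ vectors. It follows that $|F|=O(\delta\nu_x)$.

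Step 2. We bound $\delta$, following \cite{MZ,Orr}. Fix $x$, and consider a block in the fibre $Z_x$ that contains an integral $F_0$. We claim that $\tau_F(x)$ is constant on it.

Otherwise the image of a suitable semialgebraic path in the block is a semialgebraic curve in $\pi^{-1}(V)$ passing through $\tau_{F_0}(x)$. By the Ax--Lindemann theorem \cite[Th.~6.1]{PT}, the image under $\pi$ of each irreducible arc of this curve lies in a weakly special subvariety contained in $V$. So $V$ contains a weakly special subvariety of positive dimension through the Hodge generic point $\pi(\tau_{F_0}(x))$. The only such subvariety is $\mathcal A_m$. This contradiction proves the claim.

By Step 1 and (D), only $O((\delta\nu_x)^\eps)$ points of $V$ admit an isogeny of degree $\delta$ to $A_x$, uniformly in $x$. These points are permuted by the automorphisms of $\C$ that fix a number field of definition of $V$ and $A_x$. So $B$ is defined over an extension of degree $O((\delta\nu_x)^\eps)$ of that field.

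Now take $\delta$ minimal for the given $B$. By (B) and (ii),
$$\delta=O\bigl((1+|x|)^{\kappa_1}(\delta\nu_x)^{\kappa\eps}\bigr)$$
with $\kappa$ and $\kappa_1$ independent of $\eps$. Taking $\eps=1/(2\kappa)$, we see that $\delta$ and $|F|$ are bounded by a polynomial in $|x|$. By Lemma \ref{count} it remains to show that $Z$ contains no Nash graph.

Step 3. Suppose that $Z$ contains the graph of a Nash map $F(x)$. We extend it to the complex coordinates $u$. In (a) we put $P(u)=H_\C$. In (b) we replace $\bar u$ by an independent variable $w$, fix $w=\bar u_0$ for a point $u_0$ of the domain, and put $P(u)=P(u,w)$. The point $u_0$ will be chosen in Step 4.

In both cases $F(u):\C^{2m}\to P(u)$ is a similitude that depends algebraically on $u$. Put $\Psi(u)=\Phi(u)\cap P(u)$. By analytic continuation, the map $u\mapsto F(u)^{-1}\Psi(u)$ takes values in $\pi^{-1}(V)$. So its differential has rank at most $\dim V$.

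Tangent vectors to a Lagrangian Grassmannian are quadratic forms on the Lagrangian subspace. Let $\psi=d\Phi$, so that $\psi(v)(s)=\langle s,\partial_vs\rangle$ for a local section $s$ of $\Phi$. For $s\in P(u)$ put
$$\eta(v)(s)=\langle s,(\partial_vF)F^{-1}s\rangle .$$
This is an algebraic function of $u$ and does not involve $\Phi$. Differentiating $F^{-1}s$ for sections $s$ of $\Psi$, we get
\begin{equation}\label{rank}
\mathrm{rank}\bigl(v\mapsto(\psi(v)-\eta(v))|_{\Psi}\bigr)\le\dim V .
\end{equation}

Let $Y$ be the Zariski closure of the set of $1$-jets $(u,\Phi(u),\psi)$. By analytic continuation it is irreducible and $G$-invariant. Pull $Y$ back to an \'etale cover of a Zariski open part of the $u$-space on which $F$ is regular. Our jets lift to a Zariski dense subset of one component $Y'$ of the pullback. The algebraic condition \eqref{rank} therefore holds on $Y'$.

Choose $u$ so that its lifted jet lies on no other component; in (b) we may take it arbitrarily close to $u_0$. A connected subgroup of $G$ that fixes $u$ then moves this jet within $Y'$.

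Let $\gamma_\lambda$, $\lambda\in\C^*$, act as $\lambda^{-1}$ on $\Psi(u)$, as $\lambda$ on a complementary Lagrangian subspace of $P(u)$, and trivially on $P(u)^\perp$. We regard it as a one-parameter subgroup of $G$ by means of \eqref{product} or \eqref{levi}. It fixes $u$ and $\Phi(u)$. On the $u$-space its eigenvalues are among $\lambda^{-1},1,\lambda$. It replaces $\psi(v)|_\Psi$ by $\lambda^2\psi(\gamma_\lambda^{-1}v)|_\Psi$. Applying \eqref{rank} to the new jet, we find that
$$v\mapsto\bigl(\psi(v)-\lambda^{-2}\eta(\gamma_\lambda v)\bigr)|_\Psi$$
has rank at most $\dim V$. Letting $\lambda\to\infty$ gives
\begin{equation}\label{limit}
\mathrm{rank}\bigl(v\mapsto\psi(v)|_\Psi\bigr)\le\dim V .
\end{equation}

Step 4. In both cases the $u$-space maps submersively to the moduli stack of curves. So the rank in \eqref{limit} is the rank of the multiplication map
$$\Sym^2\Psi\to H^0(X,2K_X).$$

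In (a) we have $\Psi=H^0(X,K_X)$, and we may choose $u$ so that $X$ is general. The rank is then $3g-3>\dim V$, a contradiction.

In (b), $\Psi$ is the kernel of a linear form $a$ on $H^0(X,K_X)$. At $u_0$ it is the Hermitian orthogonal complement of $\omega$. We may thus choose $u_0$, and then $u$, so that both $X$ and $a$ are general.

Let $I_2$ be the space of quadrics containing the canonical curve. Contraction with $a$ identifies $\Sym^2H^0(X,K_X)/\Sym^2\Psi$ with $H^0(X,K_X)$. By Noether's theorem, the cokernel of the multiplication map is the quotient of $H^0(X,K_X)$ by the contraction of $I_2$ with $a$.

Since $g\ge5$, Petri's theorem says that $I_2$ generates the ideal of the general canonical curve. The contraction of $I_2$ therefore has dimension $g-2$ when $a$ lies on the curve, and dimension at least $g-2$ for general $a$. So the cokernel has dimension at most $2$, and the rank is at least $3g-5>\dim V$. This contradicts \eqref{limit}.
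\end{proof}

\end{document}
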